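\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\kk}{\mathbf k}
\newcommand{\FF}{\mathbf F}
\newcommand{\YY}{\mathcal Y}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the existence of the flow constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\renewcommand{\thefootnote}{}
\footnotetext{AMS classification: 60K35.}
\footnotetext{Key words and phrases: flow constant, minimal cutset, surface law, first passage percolation.}}

\begin{abstract}
Let the edges of $\Z^d$ carry independent non-negative capacities with a common distribution. Zhang proved that the maximum flow across a large box, divided by the area of its base, converges to a constant. The sides may grow at unrelated speeds, and the height may be subexponential in the area. We give a short proof of this theorem, and of the bound on the size of a minimal cutset on which it rests. A second moment replaces the exponential moment.
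\end{abstract}

\section{Introduction of the model and results.}

Fix $d\ge2$ and give $\Z^d$ its nearest-neighbor edges. Distances and diameters are measured in the supremum norm. The edges have independent \emph{capacities} $\tau(e)\in[0,\infty)$ with distribution $F$, and $\tau$ denotes a generic variable with this distribution. For an edge set $E$, put $\tau(E)=\sum_{e\in E}\tau(e)$, and let $V(E)$ be the set of endpoints of its edges. An edge is \emph{open} if its capacity is positive. The open edges form a bond percolation with parameter $p=1-F(0)$, whose critical value is denoted by $p_c$.

A \emph{box} is a set $R\times[0,m]$, together with all edges between its vertices, where $m\ge1$ and $R\subset\Z^{d-1}$ is a product of finite integer intervals. Its bottom and top faces are $\FF_0=R\times\{0\}$ and $\FF_m=R\times\{m\}$. For $\kk=(k_1,\dots,k_{d-1})$ we write
\[
B(\kk,m)=\prod_{i=1}^{d-1}[0,k_i]\times[0,m],\qquad
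\|\kk\|_v=\prod_{i=1}^{d-1}k_i,\qquad
A=\prod_{i=1}^{d-1}(k_i+1).
\]
A flow sends an amount at most $\tau(e)$ through each edge $e$ of the box and is conserved at every vertex outside $\FF_0\cup\FF_m$. The \emph{maximum flow} $\phi=\phi(\kk,m)$ is the largest amount that can be sent from $\FF_0$ to $\FF_m$ in $B(\kk,m)$.

A \emph{cutset} of a box is a set of its edges that meets every path in the box from $\FF_0$ to $\FF_m$. It is \emph{irreducible} if no proper subset is a cutset. A \emph{lower set} is a set $S$ of vertices of the box that contains $\FF_0$ and avoids $\FF_m$. Its boundary $\partial S$ consists of the edges of the box with exactly one endpoint in $S$. Every $\partial S$ is a cutset. Conversely, every cutset $E$ contains some $\partial S$: take for $S$ the vertices that can be reached from $\FF_0$ without using $E$. By the max-flow min-cut theorem,
\begin{equation}\label{mincut}
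\phi(\kk,m)=\min\{\tau(E):E\text{ a cutset}\}=\min\{\tau(\partial S):S\text{ a lower set}\}.
\end{equation}
In particular, $\phi(\kk,m)$ is non-increasing in $m$.

Among the cutsets of $B(\kk,m)$ with capacity $\phi$, choose one with the fewest edges. Call it $W$, and put $N=|W|$. It is irreducible. Since zero capacities are allowed, it is not obvious that $N$ is at most a constant times $\phi$. This is the content of our first result, which needs no moment assumption.

\begin{theorem}\label{surface}
If $F(0)<1-p_c$, there are constants $\gamma>0$ and $L_0$, depending only on $F$ and $d$, such that for all $k_1,\dots,k_{d-1},m\ge L_0$ and all $n\ge1$,
\[
\PP(N\ge n\text{ and }\phi\le\gamma N)\le4m\,e^{-\gamma n}.
\]
\end{theorem}

\begin{remark}
Suppose that $\EE e^{\eta\tau}<\infty$ for some $\eta>0$. The $A$ vertical edges touching $\FF_0$ form a cutset, so Theorem \ref{surface} gives
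\[
\PP(N\ge n)\le(\EE e^{\eta\tau})^Ae^{-\eta\gamma n}+4m\,e^{-\gamma n}.
\]
If $\log m\le\|\kk\|_v$ and $n\ge\beta\|\kk\|_v$ with $\beta$ a large constant, the right side is exponentially small in $n$. This is the \emph{surface law}, conjectured by Kesten and proved as Theorem 2 of Zhang (2018). Zhang's Theorem 1, on cutsets between a box and infinity, is not needed here and is not reproved.
\end{remark}

We turn to the limit of $\phi/\|\kk\|_v$. Grimmett and Kesten (1984) proved its existence for $d=2$, and Kesten (1987) for $d=3$ when $F(0)$ is small. Zhang (2000) showed that it vanishes when $F(0)=1-p_c$. The general result is Theorem 3 of Zhang (2018), which assumes an exponential moment. Rossignol and Th\'eret (2010) needed only a finite mean for boxes whose bases are dilates of one rectangle. Their proof takes Zhang's bound on the size of a cutset as an input, as does later work such as Cerf and Th\'eret (2011). Our main result contains Zhang's Theorem 3.

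\begin{theorem}\label{main}
If $\EE\tau^2<\infty$, there is a constant $\nu=\nu(F,d)\in[0,\infty)$ such that
\[
\frac{\phi(\kk,m)}{\|\kk\|_v}\longrightarrow\nu\qquad\text{a.s. and in }L^1
\]
whenever $k_1,\dots,k_{d-1},m\to\infty$ and $\log m/\|\kk\|_v\to0$. Moreover, $\nu>0$ if and only if $F(0)<1-p_c$.
\end{theorem}

\begin{remark}
Besides \eqref{mincut}, we quote three classical results. A cube of side $\ell$ is a translate of $[0,\ell]^d$, and its open clusters are formed with its own edges only.
\begin{itemize}
\item[(a)] If $p>p_c$, there is $c>0$ such that, for all large $\ell$, the following holds with probability at least $1-e^{-c\ell}$. A given cube of side $\ell$ has an open cluster that meets all $2d$ of its faces, and its other open clusters have diameter less than $\ell/6$. See Pisztora (1996), Penrose and Pisztora (1996), and Section 7.4 of Grimmett (1999).
\item[(b)] If $p\le p_c$, the half-space $\{x_d\ge0\}$ almost surely has no infinite open cluster. See Barsky, Grimmett and Newman (1991) and Grimmett and Marstrand (1990), or Theorem 7.35 of Grimmett (1999).
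\item[(c)] If $X_z$, $z\in\Z_+^{d-1}$, are i.i.d.\ with finite variance, their average over $\prod_i[0,q_i)$ tends to their mean, a.s.\ and in $L^1$, as $\min_iq_i\to\infty$. See Smythe (1973).
\end{itemize}
Facts (a) and (b) concern Bernoulli percolation only. The earlier proofs rest on the same theory.
\end{remark}

\begin{remark}
Several ideas below come from earlier work. Patching reflected cutsets goes back to Kesten (1987). From Zhang (2018) we take the comparison of $W$ with a second cutset of the same capacity, and the choice of a wall that $W$ meets rarely. Peierls arguments for blocks along a cluster boundary appear in Kesten and Zhang (1990) and Pete (2008).

The proof is shorter for three reasons.
\begin{itemize}
\item The second cutset comes from one rule: move each small cluster to the side of the nearest large one. This replaces the nested boundaries in Zhang's Section 2.
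\item One counting lemma controls both the Peierls sum and the number of boundary conditions. It does not depend on the shape of the base, so unequal sides need no separate treatment.
\item We define $\nu$ as an infimum over all boundary conditions. Reflection gives the upper bound, and a union bound with an elementary martingale estimate gives the lower bound. No subadditive argument, prior convergence of means, or outside concentration inequality is used.
\end{itemize}
\end{remark}

\section{Connectedness and counting of cutsets.}

A vertex set is \emph{$*$-connected} if any two of its points are joined by a chain in the set whose consecutive points are at distance $1$. The first lemma is well known; see Kesten (1987). We give the parity proof, following Tim\'ar (2013).

\begin{lemma}\label{connected}
If $E$ is an irreducible cutset of a box, then $E=\partial S$ for a lower set $S$, and $V(E)$ is $*$-connected.
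\end{lemma}

\begin{proof}
The cutset $E$ contains some $\partial S$, so it equals $\partial S$. Suppose that $V(E)$ is not $*$-connected. Then $E$ splits into non-empty sets $E_1,E_2$ such that no unit square has edges in both. Each unit square of the box has an even number of edges in $\partial S$, hence an even number in each $E_i$. Unit squares generate all cycles of the box modulo $2$, so every closed walk crosses $E_i$ an even number of times.

The faces $\FF_0$ and $\FF_m$ are connected and contain no edge of $E$. Therefore all paths from $\FF_0$ to $\FF_m$ cross $E_i$ with the same parity. They cross $E$ an odd number of times, so this parity is odd for $i=1$ or for $i=2$. That $E_i$ is a cutset, contrary to irreducibility.
\end{proof}

Every cutset of $B(\kk,m)$ has an edge on the segment $I=\{0\}^{d-1}\times[0,m]$. For integers $1\le t\le n$, let $\YY(n,t)$ be the family of non-empty sets $Y\subset\Z^d$ such that $|Y|\le t$ and $Y$ is contained in a $*$-connected set that meets $I$ and has at most $n$ vertices.

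\begin{lemma}\label{count}
$|\YY(n,t)|\le(m+1)(17n/t)^{dt}$.
\end{lemma}

\begin{proof}
Let $V\supset Y$ be a $*$-connected set as in the definition, and let $y_0\in V\cap I$. Walking around a spanning tree of $V$ from $y_0$ visits all of $V$ in at most $2n$ steps, each of $\ell^1$-length at most $d$. List $Y$ as $y_1,\dots,y_t$ in the order of first visit, repeating the last point if necessary. The increments $y_i-y_{i-1}$ form a vector in $\Z^{dt}$ of $\ell^1$-norm at most $2dn$. Choosing signs and absolute values, the number of such vectors is at most
\[
2^{dt}\binom{2dn+dt}{dt}\le\Big(\frac{2e(2n+t)}{t}\Big)^{dt}\le(17n/t)^{dt}.
\]
This vector and the point $y_0\in I$ determine $Y$.
\end{proof}

\section{A construction for a second minimal cutset.}

Fix an integer $L\ge1$ and a number $a\in(0,1]$, and assume that all sides of $B=B(\kk,m)$ are at least $6L$. For $x\in B$, take the cube of side $6L$ centered at $x$ and slide it into $B$. This gives a cube $Q(x)\subset B$ that contains every vertex of $B$ within distance $3L$ of $x$. Call $x$ \emph{good} if the following three conditions hold, and \emph{bad} otherwise:
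\begin{itemize}
\item[(i)] $Q(x)$ has an open cluster $K$ that meets all its faces and all its subcubes of side $L$;
\item[(ii)] every other open cluster of $Q(x)$ has diameter less than $L$;
\item[(iii)] no edge of $Q(x)$ has capacity in $(0,a)$.
\end{itemize}
The next lemma is deterministic.

\begin{lemma}\label{second}
There is an irreducible cutset $W'$ with $|W'|\ge N$ such that, for every good $x\in V(W')$, the cube $Q(x)$ contains an edge of $W$ with capacity at least $a$.
\end{lemma}

\begin{proof}
Write $W=\partial S$. Let $G$ be the graph on $B$ formed by the open edges outside $W$. Each component of $G$ lies on one side of $W$, that is, in $S$ or in its complement. Call a component, and each of its vertices, \emph{anchored} if the component has diameter at least $L$ or meets $\FF_0\cup\FF_m$. For each component $H$, choose an anchored vertex $z(H)$ at minimal distance from $H$. Put
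\[
S'=\bigcup\{H:z(H)\in S\}.
\]
The sets $S'$ and $S$ agree at anchored vertices, so $S'$ is a lower set. No edge of $G$ lies in $\partial S'$, so every open edge of $\partial S'$ belongs to $W$. Thus $\tau(\partial S')\le\tau(W)$. Let $W'$ be an irreducible cutset contained in $\partial S'$. It has minimal capacity, so $|W'|\ge N$.

Let $x$ be good, and suppose that $Q(x)$ contains no edge of $W$ with capacity at least $a$. We must show that $x\notin V(W')$. By (iii), all open edges of $Q(x)$ belong to $G$. Hence $K$ lies on one side of $W$, and its vertices are anchored.

\emph{Every anchored vertex $z$ within distance $2L$ of $x$ is on the same side of $W$ as $K$.} To see this, first suppose that the component of $z$ has diameter at least $L$. Then it has a connected subgraph that contains $z$, has diameter at least $L$, and stays within distance $L$ of $z$. (Take a path from $z$ stopped on reaching distance $L$, or the whole component if there is no such path.) This subgraph lies in $Q(x)$, so $z\in K$ by (ii). In the remaining case, the component of $z$ has diameter less than $L$ and meets $\FF_0$ or $\FF_m$. It does so within distance $3L$ of $x$. Then a face of $Q(x)$ lies in that face of $B$, and $K$ meets it by (i). So $z$ and $K$ are again on the same side.

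Now let $u$ be $x$ or a neighbor of $x$ in $B$, and let $H$ be its component. If $H$ is anchored, put $z=u$. Otherwise put $z=z(H)$. In the second case $H$ has diameter at most $L-1$, and $u$ is within distance $L$ of $K$ by (i), so $z$ is within distance $2L-1$ of $u$. In both cases $z$ is anchored and within distance $2L$ of $x$. Therefore
\[
u\in S'\iff z\in S\iff K\subset S.
\]
The last condition does not involve $u$. Hence no edge at $x$ belongs to $\partial S'$.
\end{proof}

\section{Proof of Theorem \ref{surface}.}

Let $q$ be the probability that a given vertex is bad. Apply fact (a) to $Q(x)$ and to each of its subcubes of side $L$. A cluster that meets all faces of a subcube has diameter $L$, so it is part of $K$. For large $L$ this gives
\[
q\le(6L+1)^d\big(e^{-cL}+d\,\PP(0<\tau<a)\big).
\]
Put $M=(24L+1)^d$. Choose first $L$ large and then $a$ small, so that
\begin{equation}\label{choice}
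2(17M)^d\sqrt q\le e^{-1}.
\end{equation}
Set $L_0=6L$ and $\gamma=a/(2dM)$.

Suppose that $N\ge n$ and $\phi\le\gamma N$, and take $W'$ from Lemma \ref{second}. Let $Y$ be a maximal subset of $V(W')$ whose points are at mutual distances greater than $12L$, and put $t=|Y|$. By maximality, $|V(W')|\le Mt$. Hence
\[
n\le N\le|W'|\le dMt,
\]
and $Y\in\YY(Mt,t)$ by Lemma \ref{connected}. The cubes $Q(y)$, $y\in Y$, are disjoint. By Lemma \ref{second}, the number of good points of $Y$ is therefore at most $\phi/a\le N/(2dM)\le t/2$.

For a fixed set of $t$ points with disjoint cubes, the events that the points are bad are independent. So at least half of the points are bad with probability at most $2^tq^{t/2}$. Lemma \ref{count} and \eqref{choice} now give
\[
\PP(N\ge n,\ \phi\le\gamma N)
\le\sum_{t\ge n/(dM)}(m+1)(17M)^{dt}\,2^tq^{t/2}
\le2m\sum_{t\ge n/(dM)}e^{-t}
\le4m\,e^{-\gamma n}.\qquad\Box
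\]

\section{Patching cutsets by reflection.}

From now on we assume that $\EE\tau^2<\infty$. The \emph{rim} of a base $R$ is the set of its points that have a neighbor in $\Z^{d-1}\setminus R$. The \emph{wall} of the box $R\times[0,h]$ is the product of the rim with $[0,h]$. The \emph{trace} of a lower set is its intersection with the wall. For every $\xi$ that is the trace of some lower set, put
\[
\phi^\xi(R,h)=\min\{\tau(\partial S):S\text{ is a lower set of }R\times[0,h]\text{ with trace }\xi\}.
\]
We define the flow constant by
\begin{equation}\label{nu}
\nu=\inf_{R,h,\xi}\frac{\EE\phi^\xi(R,h)}{|R|}.
\end{equation}

\begin{lemma}\label{upper}
As $\min\{k_1,\dots,k_{d-1},m\}\to\infty$, we have $(\phi(\kk,m)/A-\nu)_+\to0$ a.s.\ and in $L^1$.
\end{lemma}

\begin{proof}
Fix $R$, $h$ and $\xi$. After a translation, $R=\prod_i[0,\ell_i-1]$. Tile $\Z_+^{d-1}\times[0,h]$ by disjoint translates of $R\times[0,h]$, indexed by $z\in\Z_+^{d-1}$. Give the tile $z$ a copy of $\xi$, reflected in each direction $i$ for which $z_i$ is odd. In each tile choose a lower set $S_z$ with this trace and with minimal boundary capacity $X_z$. The $X_z$ are i.i.d.\ copies of $\phi^\xi(R,h)$ and have finite variance.

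The endpoints of an edge between two tiles are mirror images of each other and lie in the walls. So both belong to $\bigcup_zS_z$, or neither does. For $m\ge h$, the intersection of $\bigcup_zS_z$ with $B(\kk,m)$ is thus a lower set whose boundary lies in $\bigcup_z\partial S_z$. With $q_i=\lceil(k_i+1)/\ell_i\rceil$, we obtain
\[
\phi(\kk,m)\le\sum_{z\in\prod_i[0,q_i)}X_z.
\]
By fact (c), the right side divided by $A$ tends to $\EE\phi^\xi(R,h)/|R|$ a.s.\ and in $L^1$. It remains to let $(R,h,\xi)$ run through a minimizing sequence for \eqref{nu}.
\end{proof}

The next lemma is due to Zhang (2000). We include a proof for the constant \eqref{nu}.

\begin{lemma}\label{zero}
If $F(0)\ge1-p_c$, then $\nu=0$.
\end{lemma}

\begin{proof}
Take $R=[1,\ell]^{d-1}$. Let $U$ be the set of vertices joined to the top face by an open path in $R\times[1,h]$, the top face included. Let $S$ consist of $\FF_0$ and all vertices of $R\times[0,h]$ that lie neither in $U$ nor in the wall. This is a lower set, and its trace is the deterministic set of wall vertices in $\FF_0$.

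An open edge of $\partial S$ either touches the wall or joins some $(x,0)$ to $(x,1)\in U$. The event $(x,1)\in U$ is independent of the capacity of that edge. Its probability is at most the probability $\theta_h$ that an open path in $\{x_d\ge0\}$ joins the origin to height $h-1$. At most $4d^2(h+1)\ell^{d-2}$ edges touch the wall, so
\[
\nu\le\frac{\EE\tau(\partial S)}{|R|}\le\Big(\theta_h+\frac{4d^2(h+1)}{\ell}\Big)\EE\tau.
\]
Let $\ell\to\infty$ and then $h\to\infty$. By fact (b), $\theta_h\to0$.
\end{proof}

\section{Concentration after a small increase of the capacities.}

If every capacity is raised by $\eps$, a minimum of sums of capacities is unlikely to fall much below its original mean. The estimate does not depend on the number or the sizes of the sums. It is in the spirit of the convex concentration inequalities of Maurey (1991) and Talagrand (1995). Wouts (2009) also obtained concentration for a surface tension by varying a parameter of the model.

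\begin{lemma}\label{tail}
Let $\eps>0$, and let $\lambda>0$ satisfy $\lambda\EE\tau\le1$ and $\lambda\EE\tau^2\le\eps$. For a finite non-empty family $\mathcal E$ of finite edge sets, put $f_s=\min_{E\in\mathcal E}(\tau(E)+s|E|)$. Then, for all $u>0$,
\[
\PP(f_\eps\le\EE f_0-u)\le e^{-\lambda u}.
\]
\end{lemma}

\begin{proof}
We first show that every concave, non-decreasing, $1$-Lipschitz function $g$ on $[0,\infty)$ satisfies
\begin{equation}\label{one}
\EE e^{-\lambda g(\tau+\eps)}\le e^{-\lambda\EE g(\tau)}.
\end{equation}
Let $\tau'$ be an independent copy of $\tau$. Put $X=g(\tau+\eps)$, $X'=g(\tau'+\eps)$ and $D=X-g(\tau)\in[0,\eps]$. By concavity, the slopes of $g$ to the right of $\tau+\eps$ are at most $D/\eps$. Hence
\begin{equation}\label{slope}
(X'-X)_+\le\tau'D/\eps.
\end{equation}
It follows that $\EE X-X\le\EE\tau$, and that
\[
\operatorname{Var}X=\EE\big[(X'-X)_+^2\big]\le\EE\tau^2\cdot\EE D/\eps.
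\]
Since $e^y\le1+y+y^2$ for $y\le1$, we get
\[
\EE e^{\lambda(\EE X-X)}\le1+\lambda^2\operatorname{Var}X\le1+\lambda\EE D\le e^{\lambda\EE D}.
\]
This is \eqref{one}, because $\EE X-\EE D=\EE g(\tau)$.

Let $\tau_1,\dots,\tau_r$ be the capacities of the edges used by $\mathcal E$, and write $f_0=f(\tau_1,\dots,\tau_r)$. In each variable, $f$ is a minimum of affine functions with slope $0$ or $1$. So it is concave, non-decreasing and $1$-Lipschitz in that variable, and these properties survive averaging over other variables. Put
\[
Z_i=\EE\big[f(\tau_1+\eps,\dots,\tau_i+\eps,\tau_{i+1},\dots,\tau_r)\,\big|\,\tau_1,\dots,\tau_i\big].
\]
Given $\tau_1,\dots,\tau_{i-1}$, we have $Z_i=g(\tau_i+\eps)$ and $Z_{i-1}=\EE g(\tau)$ for a function $g$ as above. By \eqref{one}, $e^{-\lambda Z_i}$ is a supermartingale. Since $Z_0=\EE f_0$ and $Z_r=f_\eps$, Markov's inequality completes the proof.
\end{proof}

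\section{Proof of Theorem \ref{main}.}

\begin{lemma}\label{lower}
Suppose that $F(0)<1-p_c$. For each $\delta>0$ there are $C,c>0$ such that, for all $k_1,\dots,k_{d-1},m\ge C$,
\[
\PP\big(\phi(\kk,m)\le(\nu-3\delta)A\big)\le Cm\,e^{-cA}.
\]
\end{lemma}

\begin{proof}
Take $\gamma$ from Theorem \ref{surface} and a positive integer $\beta\ge\nu/\gamma$. Put $\eps=\delta/\beta$, and take $\lambda$ from Lemma \ref{tail}. Then choose a positive integer $w$ so large that
\begin{equation}\label{w}
\frac{2d\beta\log(34w)}{w}\le\frac{\lambda\delta}{2}.
\end{equation}
None of these constants depends on $\kk$ or $m$. Put $n=\beta A$, $t=\lceil n/w\rceil$, and $R_j=\prod_i[j,k_i-j]$ for $0\le j<w$. We assume that all sides are at least $L_0$, and that the $k_i$ are so large that $k_i\ge2w$ and $\nu|R_j|\ge(\nu-\delta)A$ for every $j<w$. Then $n/w\le t\le2n/w$.

If $\phi\le\nu A$ and $N\ge n$, then $\phi\le\gamma N$. By Theorem \ref{surface}, this has probability at most $4m\,e^{-\gamma A}$.

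Suppose instead that $\phi\le(\nu-3\delta)A$ and $N<n$, and write $W=\partial S$. The $w$ boxes $R_j\times[0,m]$ have disjoint walls. Choose $j$ such that the $j$-th wall contains at most $t$ edges of $W$. The part of $S$ in $R_j\times[0,m]$ is a lower set of that box, and its boundary is contained in $W$. Let $\xi$ be its trace. Write $\phi^\xi_\eps$ for $\phi^\xi$ computed with all capacities raised by $\eps$. By \eqref{nu},
\begin{equation}\label{event}
\phi^\xi_\eps(R_j,m)\le\phi+\eps n\le(\nu-2\delta)A\le\EE\phi^\xi(R_j,m)-\delta A,
\end{equation}
where the expectation is taken with $j$ and $\xi$ held fixed. For each deterministic pair $(j,\xi)$, Lemma \ref{tail} shows that the inequality between the two ends of \eqref{event} has probability at most $e^{-\lambda\delta A}$.

It remains to count the pairs that can occur. Let $Y$ be the set of lower endpoints of the vertical edges of $W$ in the $j$-th wall. The pair $(j,Y)$ determines $\xi$: a wall vertex belongs to $\xi$ exactly when an even number of points of $Y$ lie strictly below it on its vertical line. The set $Y$ is non-empty, has at most $t$ points, and is contained in $V(W)$. By Lemma \ref{connected}, $Y\in\YY(2n,t)$. By Lemma \ref{count} and \eqref{w}, the pair $(j,\xi)$ therefore belongs to a deterministic set of size at most
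\[
w(m+1)(34w)^{2dn/w}\le2wm\,e^{\lambda\delta A/2}.
\]
A union bound gives
\[
\PP\big(\phi\le(\nu-3\delta)A\big)\le4m\,e^{-\gamma A}+2wm\,e^{-\lambda\delta A/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $A/\|\kk\|_v\to1$, we may divide by $A$ instead of $\|\kk\|_v$. If $F(0)\ge1-p_c$, the theorem follows from Lemmas \ref{upper} and \ref{zero}.

Assume that $F(0)<1-p_c$. Fix $\delta>0$, take $c$ from Lemma \ref{lower}, and put $m_\kk=\lceil e^{cA/2}\rceil$. Since $A\ge k_1+\dots+k_{d-1}$, the sum over $\kk$ of $m_\kk e^{-cA}$ is finite. We apply the Borel--Cantelli lemma and monotonicity in $m$. Almost surely, for all $\kk$ with $\min_ik_i$ large enough and all $m\le m_\kk$,
\[
\phi(\kk,m)\ge\phi(\kk,m_\kk)>(\nu-3\delta)A.
\]
The condition $\log m/\|\kk\|_v\to0$ ensures that $m\le m_\kk$ eventually. Letting $\delta\to0$ along a sequence, we find that $(\nu-\phi/A)_+\to0$ almost surely. This variable is bounded by $\nu$, so it also tends to $0$ in $L^1$. Together with Lemma \ref{upper}, this proves the convergence.

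Finally, $W$ meets each of the $A$ vertical lines of the box, so $N\ge A$. Theorem \ref{surface} then gives $\PP(\phi\le\gamma A)\le4m\,e^{-\gamma A}$. Taking $k_1=\dots=k_{d-1}=m\to\infty$ shows that $\nu\ge\gamma>0$.
\end{proof}

\begin{remark}
The second moment was used only in Lemma \ref{tail} and in fact (c). A small change handles the case $\EE\tau<\infty$. In the proof of \eqref{one}, replace $y^2$ by the convex function $\psi$ equal to $y^2$ for $|y|\le1$ and to $2|y|-1$ otherwise. We still have $e^y\le1+y+\psi(y)$ for $y\le1$. By Jensen's inequality, \eqref{slope} and convexity,
\[
\EE\psi\big(\lambda(\EE X-X)\big)\le2\EE\psi\big(\lambda(X'-X)_+\big)\le2\EE\psi(\lambda\tau)\,\EE D/\eps.
\]
By dominated convergence, $\EE\psi(\lambda\tau)=o(\lambda)$ as $\lambda\to0$. So Lemma \ref{tail} holds for some $\lambda>0$ depending only on $F$ and $\eps$. In place of (c), the ordinary law of large numbers gives convergence in $L^1$, and almost sure convergence along any increasing sequence of bases. Theorem \ref{main} therefore holds in these two senses under a finite mean, which covers the straight boxes of Rossignol and Th\'eret (2010).
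\end{remark}

\begin{center}
\textbf{References}
\end{center}
{\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Barsky, D. J., Grimmett, G. R., and Newman, C. M. (1991). Percolation in half-spaces: equality of critical densities and continuity of the percolation probability. \emph{Probab. Theory Related Fields} \textbf{90} 111--148.

Cerf, R., and Th\'eret, M. (2011). Lower large deviations for the maximal flow through a domain of $\mathbb R^d$ in first passage percolation. \emph{Probab. Theory Related Fields} \textbf{150} 635--661.

Grimmett, G. (1999). \emph{Percolation}, 2nd ed. Springer, Berlin.

Grimmett, G., and Kesten, H. (1984). First-passage percolation, network flows and electrical resistances. \emph{Z. Wahrsch. verw. Gebiete} \textbf{66} 335--366.

Grimmett, G., and Marstrand, J. M. (1990). The supercritical phase of percolation is well behaved. \emph{Proc. Roy. Soc. London Ser. A} \textbf{430} 439--457.

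Kesten, H. (1987). Surfaces with minimal random weights and maximal flows: a higher dimensional version of first-passage percolation. \emph{Illinois J. Math.} \textbf{31} 99--166.

Kesten, H., and Zhang, Y. (1990). The probability of a large finite cluster in supercritical Bernoulli percolation. \emph{Ann. Probab.} \textbf{18} 537--555.

Maurey, B. (1991). Some deviation inequalities. \emph{Geom. Funct. Anal.} \textbf{1} 188--197.

Penrose, M. D., and Pisztora, A. (1996). Large deviations for discrete and continuous percolation. \emph{Adv. in Appl. Probab.} \textbf{28} 29--52.

Pete, G. (2008). A note on percolation on $\Z^d$: isoperimetric profile via exponential cluster repulsion. \emph{Electron. Commun. Probab.} \textbf{13} 377--392.

Pisztora, A. (1996). Surface order large deviations for Ising, Potts and percolation models. \emph{Probab. Theory Related Fields} \textbf{104} 427--466.

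Rossignol, R., and Th\'eret, M. (2010). Lower large deviations and laws of large numbers for maximal flows through a box in first passage percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{46} 1093--1131.

Smythe, R. T. (1973). Strong laws of large numbers for $r$-dimensional arrays of random variables. \emph{Ann. Probab.} \textbf{1} 164--170.

Talagrand, M. (1995). Concentration of measure and isoperimetric inequalities in product spaces. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{81} 73--205.

Tim\'ar, \'A. (2013). Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} \textbf{141} 475--480.

Wouts, M. (2009). Surface tension in the dilute Ising model. The Wulff construction. \emph{Comm. Math. Phys.} \textbf{289} 157--204.

Zhang, Y. (2000). Critical behavior for maximal flows on the cubic lattice. \emph{J. Stat. Phys.} \textbf{98} 799--811.

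Zhang, Y. (2018). Limit theorems for maximum flows on a lattice. \emph{Probab. Theory Related Fields} \textbf{171} 149--202. arXiv:0710.4589 (first version 2007).
\par}

\end{document}
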